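\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Mm}{\mathcal{M}_{m_0}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\textit{#1}}

\begin{document}

\title[Varifold solutions of Mullins--Sekerka flow]
{A short existence proof for varifold solutions of Mullins--Sekerka flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
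Hensel and Stinson showed that, in two and three dimensions, every limit point
of the minimizing movements scheme for Mullins--Sekerka flow with constant
contact angle is a varifold solution obeying a sharp energy dissipation
inequality. We give a short proof of their theorem which relies only on textbook
results. The curvature of the limit interface, previously identified through
theorems of Sch\"atzle and R\"oger, is found by sliding paraboloids against the
time-discrete interfaces. The constraint on the velocity, previously derived
from spectral synthesis, follows from the fact that the phase indicator lies
between zero and one. This argument even places the velocity in the smaller of
the two tangent spaces introduced by Hensel and Stinson.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
The aim of this paper is to simplify the existence theory for weak solutions of
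the Mullins--Sekerka equation. Such solutions were first constructed by Luckhaus
and Sturzenhecker~\cite{LS}, who discretized in time and assumed that no
perimeter is lost in the limit. R\"oger~\cite{R05} removed this assumption.
Hensel and Stinson~\cite{HS} then strengthened the solution concept by a contact
angle condition and a sharp dissipation inequality of De~Giorgi type, and they
proved that the same scheme produces solutions in their sense. Weak-strong
uniqueness in this framework is studied in~\cite{FHLS}, and an extension to
two-phase fluids is given in~\cite{AP}.

The main obstacle in the unconditional results is that several sheets of the
approximate interfaces may collapse onto one. Their curvatures then partly
cancel, and it is no longer clear that the chemical potential equals the
curvature of the limit. The works~\cite{R05,AR,HS,AP} all settle this point by
a deep theorem of Sch\"atzle~\cite{S01}, combined with the locality of the mean
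curvature of integral varifolds~\cite{S04,R04}.

We prove the theorem of Hensel and Stinson without these results. The
time-discrete interfaces are of class~$C^2$, so the area formula yields an
Alexandrov--Bakelman--Pucci (ABP) estimate for them. This estimate involves only
the outermost sheet, and hence it survives the collapse. Applied twice, it shows
that the limit interface has a second order Taylor expansion almost everywhere
and that the resulting mean curvature is the chemical potential. Most of the
other steps can be shortened as well, see Subsection~\ref{subsec:relation}.

\subsection{Mullins--Sekerka motion law: Classical formulation}
Throughout, $d\in\{2,3\}$, $n:=d-1$, and $\Omega\subset\R^d$ is a bounded domain
with $C^2$ boundary and inner unit normal~$\nu_{\p\Omega}$. We fix a surface
tension $c_0>0$, an angle $\alpha\in(0,\frac\pi2]$, a mass
$m_0\in(0,\mathcal L^d(\Omega))$ and a time horizon $T_*\in(0,\infty)$.
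Consider a smoothly evolving phase with indicator~$\chi$, inner normal~$\nu_\chi$
and mean curvature vector~$H_\chi\nu_\chi$. It moves by Mullins--Sekerka flow if
there is a potential~$u$ such that
\begin{align*}
\p_t\chi&=\Delta u\ \text{ in }\Omega,
&\nu_{\p\Omega}\cdot\nabla u&=0\ \text{ on }\p\Omega,\\
c_0H_\chi&=u\ \text{ on the interface},
&\nu_{\p\Omega}\cdot\nu_\chi&=\cos\alpha\ \text{ at contact points},
\end{align*}
the first line being understood distributionally. Formally, this is the
$H^{-1}$ gradient flow of
\[
E[\chi]:=c_0|\nabla\chi|(\Omega)+c_0\cos\alpha\int_{\p\Omega}\chi\,d\Hn
\]
on the set $\Mm:=\{\chi\in BV(\Omega;\{0,1\}):\int_\Omega\chi\,dx=m_0\}$.

\section{Main results and relation to previous works}

\subsection{Weak formulation and existence result}
We recall the setting of~\cite{HS}. For $\chi\in BV(\Omega;\{0,1\})$, we regard
$\nabla\chi=\nu_\chi|\nabla\chi|$ as a measure on~$\Omega$ and write $\p^*\chi$
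for the reduced boundary of $\{\chi=1\}$ in~$\Omega$. An oriented varifold is a
finite nonnegative Radon measure~$\mu$ on $\oO\times\Sph$. Its marginal on~$\oO$
is denoted by~$|\mu|$, its energy is $E[\mu]:=|\mu|(\oO)$, and its first
variation is
\[
\delta\mu(B):=\int(\mathrm{Id}-s\otimes s):\nabla B(x)\,d\mu(x,s).
\]
The canonical lift of~$\chi$ is $\mu_\chi:=\mu^\Omega_\chi+\mu^{\p\Omega}_\chi$,
where
\[
\mu_\chi^\Omega:=c_0|\nabla\chi|\otimes\delta_{\nu_\chi},\qquad
\mu_\chi^{\p\Omega}:=c_0(\cos\alpha)\chi\,\Hn\llcorner\p\Omega
\otimes\delta_{\nu_{\p\Omega}}.
\]

Let $H^1_{(0)}$ consist of the functions in $H^1(\Omega)$ with mean zero, normed
by $\|\nabla\cdot\|_{L^2}$. Its dual is $H^{-1}_{(0)}$, and $\|\cdot\|$ always
denotes the dual norm. A field $B\in C^1(\oO;\R^d)$ is \emph{tangential} if
$B\cdot\nu_{\p\Omega}=0$ on~$\p\Omega$. We put
\[
\ell_\chi(B):=\int_\Omega\chi\nabla\cdot B\,dx,\qquad
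\mathcal S_\chi:=\{B\text{ tangential}:\ell_\chi(B)=0\}.
\]
For $B\in\mathcal S_\chi$, the measure $B\cdot\nabla\chi$ acts on $H^1_{(0)}$ by
$\langle B\cdot\nabla\chi,u\rangle=-\int_\Omega\chi\nabla\cdot(uB)\,dx$.
The closure of these measures in $H^{-1}_{(0)}$ is called~$\mathcal V_\chi$. The
closure of all finite Radon measures on~$\Omega$ which belong to $H^{-1}_{(0)}$
and are supported in $\supp|\nabla\chi|$ is called~$\mathcal T_\chi$. Both spaces
carry the norm $\|\cdot\|$, and $\mathcal V_\chi\subset\mathcal T_\chi$ by
definition. The slope of the energy is given by
\begin{equation}\label{eq:slope}
\frac12|\p E[\mu]|^2_{\mathcal V_\chi}:=\sup_{B\in\mathcal S_\chi}
\Big\{\delta\mu(B)-\frac12\|B\cdot\nabla\chi\|^2\Big\}.
\end{equation}

Following R\"oger~\cite[Definition~1.1]{R04}, a function~$H$ on~$\p^*\chi$ is the
\emph{generalized mean curvature} of the interface if there is an integral
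$n$-varifold~$V$ in~$\Omega$ with the following properties: its support
contains~$\p^*\chi$, its first variation is represented by a mean curvature
vector $\mathbf H_V\in L^p_{\mathrm{loc}}(\|V\|)$ with $p>n$ and $p\ge2$, and
$\mathbf H_V=H\nu_\chi$ holds $\Hn$-a.e.\ on~$\p^*\chi$. Finally, we call an
exponent~$p$ \emph{admissible} if $p\in[2,4]$ for $d=3$, or $p\in[2,\infty)$ for
$d=2$.

\begin{definition}[Varifold solutions, {\cite[Definition~1]{HS}}]\label{def:sol}
Let $\chi_0\in\Mm$. A measurable $\chi\colon\Omega\times(0,T_*)\to\{0,1\}$ and a
finite Radon measure $\mu=dt\otimes\mu_t$ on $(0,T_*)\times\oO\times\Sph$ form a
\emph{varifold solution} with initial data $(\chi_0,\mu_{\chi_0})$ if the
following holds.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] \emph{(Structure and compatibility)} We have
$\chi\in L^\infty(0,T_*;\Mm)\cap C([0,T_*);H^{-1}_{(0)})$ and $\chi(0)=\chi_0$.
Each $\mu_t$ is a sum $\mu_t^\Omega+\mu_t^{\p\Omega}$ of oriented varifolds,
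where $\mu_t^{\p\Omega}=|\mu_t^{\p\Omega}|\otimes\delta_{\nu_{\p\Omega}}$ is
carried by~$\p\Omega$. For a.e.~$t$,
\begin{equation}\label{eq:comp}
c_0|\nabla\chi(t)|\le|\mu_t^\Omega|\llcorner\Omega,\qquad
c_0(\cos\alpha)\chi(t)\Hn\llcorner\p\Omega
\le|\mu_t^{\p\Omega}|+|\mu_t^\Omega|\llcorner\p\Omega.
\end{equation}
\item[ii)] \emph{(Generalized mean curvature)} For a.e.~$t$, the interface has a
generalized mean curvature $H_{\chi(t)}$, which lies in $L^p(|\nabla\chi(t)|)$ for
all admissible~$p$, and
\begin{equation}\label{eq:firstvar}
\delta\mu_t(B)=-c_0\int_\Omega H_{\chi(t)}\nu_{\chi(t)}\cdot B\,d|\nabla\chi(t)|
\quad\text{for all }B\in\mathcal S_{\chi(t)}.
\end{equation}
\item[iii)] \emph{(Sharp energy dissipation)} We have
$\p_t\chi(t)\in\mathcal T_{\chi(t)}$ for a.e.~$t$, and for a.e.\ $T\in(0,T_*)$
\begin{equation}\label{eq:EDI}
E[\mu_T]+\frac12\int_0^T\|\p_t\chi(t)\|^2
+|\p E[\mu_t]|^2_{\mathcal V_{\chi(t)}}\,dt\le E[\chi_0].
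\end{equation}
\end{itemize}
If this holds with $\mu_t^\Omega=\mu^\Omega_{\chi(t)}$ and
$\mu_t^{\p\Omega}=\mu^{\p\Omega}_{\chi(t)}$ for a.e.~$t$, then $\chi$ is a
\emph{$BV$~solution}.
\end{definition}

\begin{theorem}[Existence of varifold solutions, {\cite[Theorem~1]{HS}}]
\label{thm:main}
For every $\chi_0\in\Mm$, the minimizing movements scheme of
Subsection~\ref{subsec:scheme} has a limit point, and each limit point
$(\chi,\mu)$ is a varifold solution with initial data $(\chi_0,\mu_{\chi_0})$.
If moreover
\begin{equation}\label{eq:energyconv}
\int_0^{T_*}E[\chi^h(t)]\,dt\to\int_0^{T_*}E[\chi(t)]\,dt
\end{equation}
along the approximating sequence, then $\chi$ is a $BV$~solution.
\end{theorem}

\subsection{Further results on velocity and curvature}\label{subsec:further}
Two statements which do not refer to the scheme carry most of the argument. They
are proved in Subsection~\ref{subsec:proofsfurther}. The first shows that
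$\p_t\chi\in\mathcal V_\chi$ for every varifold solution. When this inclusion
holds was asked in~\cite[Subsection~2.4]{HS}.

\begin{lemma}[Velocities are tangent]\label{lem:tangent}
If $\chi\colon(0,T_*)\to\Mm$ is differentiable at~$t$ as a map into
$H^{-1}_{(0)}$, then $\p_t\chi(t)\in\mathcal V_{\chi(t)}$.
\end{lemma}

From now on we take $c_0=1$. The general case follows by replacing $t$, $h$
and~$\mu_t$ with $c_0t$, $c_0h$ and~$\mu_t/c_0$.

We call $\chi\in BV(\Omega;\{0,1\})$ and $w\in H^1(\Omega)\cap C^1(\Omega)$ a
\emph{Gibbs--Thomson pair} if $\supp|\nabla\chi|$ is an embedded $C^2$
hypersurface in~$\Omega$ and
\begin{equation}\label{eq:GT}
\delta\mu_\chi(B)=\int_\Omega\chi\nabla\cdot(wB)\,dx
\quad\text{for all tangential }B.
\end{equation}
The classical mean curvature vector of this hypersurface is then~$w\nu_\chi$.

\begin{proposition}[Limits of Gibbs--Thomson pairs]\label{prop:curv}
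Let $(\chi_j,w_j)$ be Gibbs--Thomson pairs with $\sup_jE[\chi_j]<\infty$,
$\chi_j\to\chi$ in $L^1(\Omega)$ and $w_j\rightharpoonup w$ in $H^1(\Omega)$.
Then the interface of~$\chi$ has a generalized mean curvature~$H_\chi$, which is
determined by~$\chi$ alone and lies in $L^p(|\nabla\chi|)$ for all
admissible~$p$. For all tangential~$B$,
\begin{equation}\label{eq:limitGT}
\lim_{j\to\infty}\delta\mu_{\chi_j}(B)=\int_\Omega\chi\nabla\cdot(wB)\,dx
=-\int_\Omega H_\chi\nu_\chi\cdot B\,d|\nabla\chi|.
\end{equation}
\end{proposition}

\subsection{On the relation to earlier proofs}\label{subsec:relation}
We keep the scheme of~\cite{LS} and, like~\cite{HS}, obtain the sharp dissipation
from De~Giorgi's interpolation~\cite[Chapter~3]{AGS}. The idea that an intrinsic
curvature allows one to work with time-dependent subsequences is
R\"oger's~\cite{R04,R05}. The proof differs from that of~\cite{HS} as follows.
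\begin{itemize}[leftmargin=0.7cm]
\item[i)] The results of \cite{S01,S04,R04} and \cite[Section~4]{R05} are replaced
by the direct proof of Proposition~\ref{prop:curv} and by Fatou's lemma. No
space-time limit of the potentials is taken.
\item[ii)] Lemma~\ref{lem:tangent} replaces the construction of an open
representative of the phase, the proof that the potential is harmonic off the
interface, and the spectral synthesis theorem from~\cite{AH}.
\item[iii)] The density bound up to~$\p\Omega$ is read off from explicit test
fields. It needs neither the reflection technique of~\cite{GJ} nor a differential
inequality.
\item[iv)] Compactness of a sublevel set of~$E$ bounds the Lagrange multiplier and
reduces compactness in time to the Arzel\`a--Ascoli theorem. A single identity,
\eqref{eq:barycenter} below, gives both~\eqref{eq:comp} and the assertion on
$BV$~solutions.
\end{itemize}
In exchange we use, in a purely qualitative way, the interior regularity of
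almost minimizers of the perimeter.

The interior part of Proposition~\ref{prop:curv} is a special case of the
theorems of Sch\"atzle and R\"oger, so our contribution there is the proof. Its
ingredients have precedents. Sch\"atzle~\cite{S01} already takes traces by means
of a density bound, and he treats the upper and lower height functions of the
limit varifold by methods for fully nonlinear elliptic equations. Sliding
paraboloids are used as by Savin~\cite{Sav}. Trudinger~\cite{Tru} deduced second
order differentiability from the ABP estimate, and Santilli~\cite{San} adapted
this to find touching balls for varifolds of bounded mean curvature. The
comparison of pointwise and distributional curvature through a Caccioppoli
inequality is in the spirit of~\cite{S09}; far more general results are due to
Menne~\cite{M13,M23}. The gain here comes from applying the ABP estimate before
passing to the limit, where it is elementary and where the orientation of the
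touched sheet is known.

\section{Existence of varifold solutions}

\subsection{Minimizing movements and classical tools}\label{subsec:scheme}
Put $E_0:=E[\chi_0]$ and $\K:=\{\chi\in\Mm:E[\chi]\le E_0\}$. The energy is the
convex combination, with weights $1-\cos\alpha$ and $\cos\alpha$, of the
perimeters of the phase in~$\Omega$ and in~$\R^d$. It is therefore lower
semicontinuous, and $\K$ is compact in~$L^1(\Omega)$. Since
$H^1(\Omega)\subset L^6(\Omega)$,
\begin{equation}\label{eq:H-1L1}
\|\tilde\chi-\chi\|\le C\|\tilde\chi-\chi\|_{L^{6/5}}
=C\|\tilde\chi-\chi\|_{L^1}^{5/6}\quad\text{for }\chi,\tilde\chi\in\Mm.
\end{equation}
In particular, the topologies of $L^1$ and $H^{-1}_{(0)}$ agree on~$\K$.

For $\chi'\in\K$ and $\tau>0$, let $J_\tau(\chi')$ be the set of minimizers of
$E+\frac1{2\tau}\|\cdot-\chi'\|^2$ over~$\Mm$. It is a nonempty subset of~$\K$.
Given $h\in(0,1)$, let $\chi_0^h:=\chi_0$ and choose
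$\chi^h_{k+1}\in J_h(\chi_k^h)$. Three interpolations take the value~$\chi_k^h$ at
time~$kh$: the piecewise affine one~$\hat\chi^h$, and those given by
\[
\chi^h(kh+\tau):=\chi_k^h,\qquad \bar\chi^h(kh+\tau)\in J_\tau(\chi_k^h),
\qquad 0<\tau<h.
\]
The last choice is made measurably, which is possible because
$\tau\mapsto J_\tau(\chi')$ has closed graph in $(0,\infty)\times\K$. As
in~\cite{HS}, a \emph{limit point} of the scheme is a pair $(\chi,\mu)$ such that,
along some sequence $h\to0$, we have $\chi^h\to\chi$ in $L^1(\Omega\times(0,T_*))$
and $dt\otimes\mu_{\bar\chi^h(t)}\to\mu$ weakly-$*$.

Besides basic facts on measures, $BV$~functions and elliptic regularity, we use
five classical theorems.
\begin{itemize}[leftmargin=0.9cm]
\item[(A)] \emph{Trace inequality} \cite{MZ}. If a Radon measure~$\sigma$ on~$\R^d$
satisfies $\sigma(B_r(x))\le Kr^n$ for all balls, then
$\int|f|\,d\sigma\le C_dK\int|\nabla f|\,dx$ for all $f\in C^1_c(\R^d)$.
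\item[(B)] \emph{Regularity} \cite[Theorems~21.8 and~28.1]{Mag}. Let $U\subset\R^d$
be a ball, $d\le7$, and $\chi\in BV(U;\{0,1\})$. Assume that
$|\nabla\chi|(U)\le|\nabla\tilde\chi|(U)+K\|\tilde\chi-\chi\|_{L^1}$ for all
indicators~$\tilde\chi$ which equal~$\chi$ outside a compact subset of~$U$. Then
$\supp|\nabla\chi|$ is an embedded $C^{1,\beta}$ hypersurface in~$U$ for some
$\beta>0$.
\item[(C)] \emph{Monotonicity} \cite[Theorem~17.7]{Sim}. Let $\Sigma\ni x$ be a
relatively closed $C^2$ hypersurface in $B_r(x)$ with mean curvature~$H$, and let
$p>n$. With $\omega_n$ the volume of the unit ball in~$\R^n$,
\[
\omega_n^{1/p}\le\big(r^{-n}\Hn(\Sigma)\big)^{1/p}
+\tfrac1{p-n}\,r^{1-n/p}\|H\|_{L^p(\Sigma)}.
\]
\item[(D)] \emph{Allard's compactness theorem} \cite[\S42]{Sim}. A sequence of
integral varifolds in~$\Omega$ whose masses and total first variations are bounded
has a subsequence converging to an integral varifold.
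\item[(E)] \emph{Alexandrov's theorem} \cite[Section~6.4]{EG}. A semiconvex function
has a second order Taylor expansion at almost every point.
\end{itemize}

\subsection{Two auxiliary results}
The first lemma describes a single minimization step.

\begin{lemma}\label{lem:step}
Let $\chi'\in\K$, $\tau>0$ and $\chi\in J_\tau(\chi')$. Then there is a
function~$w$ such that $(\chi,w)$ is a Gibbs--Thomson pair and
\[
\|\nabla w\|_{L^2}=\tau^{-1}\|\chi-\chi'\|,\qquad
\|w\|_{H^1}\le C(1+\|\nabla w\|_{L^2}),
\]
where $C$ does not depend on $\chi$, $\chi'$ or~$\tau$.
\end{lemma}

\begin{proof}
Let $v\in H^1_{(0)}$ solve $\Delta v=(\chi-\chi')/\tau$ with zero Neumann data. Then
$\|\nabla v\|_{L^2}=\|\chi-\chi'\|/\tau$, and $v\in C^1(\Omega)$ since $\Delta v$ is
bounded. Put $\mathcal F[\tilde\chi]:=E[\tilde\chi]-\int_\Omega v\tilde\chi\,dx$.
Expanding the square in the minimality condition and using~\eqref{eq:H-1L1}, we get
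\begin{equation}\label{eq:min}
\mathcal F[\chi]\le\mathcal F[\tilde\chi]
+C\tau^{-1}\|\tilde\chi-\chi\|_{L^1}^{5/3}\quad\text{for all }\tilde\chi\in\Mm.
\end{equation}

No element of~$\K$ is constant. Hence the $L^1$-open sets
$\{\tilde\chi:\ell_{\tilde\chi}(\xi)>1\}$ with $\xi\in C_c^\infty(\Omega;\R^d)$
cover~$\K$, and so do finitely many of them. Choose~$\xi$ from this finite family
with $\ell_\chi(\xi)>1$. Given a tangential~$B$, transport~$\chi$ by the flow of~$B$
for time~$a$ and then by the flow of~$\xi$ for time~$b$, and call the
result~$\chi_{a,b}$. By the change of variables formula, the mass of~$\chi_{a,b}$ and
$\mathcal F[\chi_{a,b}]$ are $C^1$ in~$(a,b)$. Their gradients at the origin are
$(\ell_\chi(B),\ell_\chi(\xi))$ and $(L(B),L(\xi))$, where
\[
L(B):=\delta\mu_\chi(B)-\int_\Omega\chi\nabla\cdot(vB)\,dx.
\]
As $\chi\in BV$, we have $\|\chi_{a,b}-\chi\|_{L^1}=O(|a|+|b|)$, so the last term
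in~\eqref{eq:min} is of higher order. Thus $\mathcal F[\chi_{a,b}]$ is stationary at
the origin along the $C^1$ curve on which the mass equals~$m_0$. This means that
$L(B)=\lambda\ell_\chi(B)$ with $\lambda:=L(\xi)/\ell_\chi(\xi)$. Therefore
$w:=v+\lambda$ satisfies~\eqref{eq:GT}, and
$|\lambda|\le C(1+\|\nabla v\|_{L^2})$.

For the regularity, fix $x\in\Omega$. Since $\nabla\chi$ is nonzero and has no atoms,
there is $\xi'\in C_c^\infty(\Omega\setminus\{x\};\R^d)$ with $\ell_\chi(\xi')=1$. Let
$U\Subset\Omega\setminus\supp\xi'$ be a small ball around~$x$, and let~$\tilde\chi$ be
a $BV$ indicator equal to~$\chi$ outside a compact subset of~$U$.
Transporting~$\tilde\chi$ along~$\xi'$ for a suitable time~$b$ with
$|b|\le2\|\tilde\chi-\chi\|_{L^1}$ restores the mass. It changes
$\mathcal F[\tilde\chi]$, and $\tilde\chi$ in~$L^1$, by~$O(|b|)$. This is uniform
in~$\tilde\chi$ because $\tilde\chi=\chi$ near $\supp\xi'$. As $v$ is bounded on~$U$,
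\eqref{eq:min} yields the hypothesis of~(B). So the interface is locally a
$C^{1,\beta}$ graph. It solves the prescribed mean curvature equation weakly with
$C^1$ right-hand side, and is $C^2$ by elliptic regularity.
\end{proof}

The second lemma makes~(A) applicable up to the boundary.

\begin{lemma}\label{lem:density}
Let $(\chi,w)$ be a Gibbs--Thomson pair and $M:=E[\chi]+\|w\|_{H^1}$. Then
$|\mu_\chi|(B_r(z))\le C(\Omega)Mr^n$ for all $z\in\R^d$ and $r>0$.
\end{lemma}

\begin{proof}
We may assume $z\in\oO$. Let $\rho(x):=(r^2+|x-z|^2)^{1/2}$ and
$X_k:=\rho^{-k}(x-z)$ for $k\in\{1,n\}$. For every $s\in\Sph$,
\begin{equation}\label{eq:radial}
(\mathrm{Id}-s\otimes s):\nabla X_k\ge(n-k)\rho^{-k}+kr^2\rho^{-k-2}.
\end{equation}
For $k=n$, the right-hand side is at least $r^{-n}/4$ on~$B_r(z)$. Since $d\le3$, the
functions $\rho^{1-k}$ and $\rho^{-k}$ are bounded in $L^2(\Omega)$ and
$L^{6/5}(\Omega)$, respectively, uniformly in $r$ and~$z$. Hence \eqref{eq:GT} and
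H\"older's inequality give
\begin{equation}\label{eq:rhs}
|\delta\mu_\chi(B)|\le CM\quad\text{if $B$ is tangential and }
|B|+\rho|\nabla B|\le C\rho^{1-k}.
\end{equation}

Let first $z\in\p\Omega$. Fix $\psi\in C_c^2(\R^d)$ which equals the signed distance
near~$\p\Omega$, and put $q(x):=(x-z)\cdot\nabla\psi(x)-\psi(x)$. Then $q(z)=0$ and
$\nabla q(x)=\nabla^2\psi(x)(x-z)$, so that $|\nabla q|\le C\rho$ and
$|q|\le C\rho^2$. The field $B:=X_k-\rho^{-k}q\nabla\psi$ is tangential, and
$|\nabla B-\nabla X_k|\le C\rho^{1-k}$. By~\eqref{eq:radial} and~\eqref{eq:rhs},
\[
\int(n-k)\rho^{-k}+kr^2\rho^{-k-2}\,d|\mu_\chi|
\le CM+C\int\rho^{1-k}\,d|\mu_\chi|.
\]
For $k=1$, the right-hand side is at most~$CM$. If $n=1$, this is the claim. If
$n=2$, it gives $\int\rho^{-1}d|\mu_\chi|\le CM$, and the claim follows by taking
$k=2$.

Now let $R:=\dist(z,\p\Omega)>0$. If $r\ge R/2$, then $B_r(z)$ lies in a ball of
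radius~$3r$ centered on~$\p\Omega$, and we are done. Otherwise take $B:=\eta X_n$,
where $\eta\in C_c^1(B_R(z);[0,1])$ equals one on $B_{R/2}(z)$ and
$|\nabla\eta|\le4/R$. Then \eqref{eq:radial}, \eqref{eq:rhs} and the case $r=R$ give
\[
r^{-n}|\mu_\chi|(B_r(z))\le CM+CR^{-n}|\mu_\chi|(B_R(z))\le CM.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The proof has six steps.

\step{Step 1: Discrete energy inequality.}
Fix $h$ and~$k$. For $\tau\in(0,h]$, put $D(\tau):=\|\bar\chi^h(kh+\tau)-\chi_k^h\|$
and
\[
e(\tau):=E[\bar\chi^h(kh+\tau)]+\frac{D(\tau)^2}{2\tau},\qquad
g_h(kh+\tau):=\frac{D(\tau)^2}{\tau^2}.
\]
Minimality gives $e\le E[\chi_k^h]$, so that $D^2\le2hE_0$ and
$E[\bar\chi^h]\le E[\chi^h]$. It also gives
\[
e(\tau')-e(\tau)\le\Big(\frac1{2\tau'}-\frac1{2\tau}\Big)D(\tau)^2
\quad\text{for all }\tau,\tau'\in(0,h].
\]
Thus $e$ is locally Lipschitz, and $e'(\tau)=-\frac12g_h(kh+\tau)$ at every point
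of differentiability. Integrating over $(0,h)$ and summing over~$k$, we obtain
\begin{equation}\label{eq:discreteEDI}
E[\bar\chi^h(t)]+\frac12\int_0^T\|\p_t\hat\chi^h\|^2+g_h\,dt'\le E_0
\quad\text{whenever }T>0,\ t\ge T+h.
\end{equation}

\step{Step 2: Compactness.}
Consider any sequence $h\to0$; we pass to subsequences without relabeling. The
maps~$\hat\chi^h$ are bounded in $H^1(0,T_*;H^{-1}_{(0)})$. Their values lie in a
compact set, namely the union of all segments with endpoints in~$\K$. By the
Arzel\`a--Ascoli theorem, they converge uniformly, and also weakly in~$H^1$, to some
$\chi\in H^1(0,T_*;H^{-1}_{(0)})$ with $\chi(0)=\chi_0$. The three interpolations
differ by $O(\sqrt h)$ in~$H^{-1}_{(0)}$. Hence, for every~$t$, we have
$\chi(t)\in\K$ and $\chi^h(t),\bar\chi^h(t)\to\chi(t)$ in~$L^1(\Omega)$.

The time marginals of $dt\otimes\mu^\Omega_{\bar\chi^h(t)}$ are bounded by $E_0\,dt$.
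So these measures have a weak-$*$ limit, which disintegrates as
$dt\otimes\mu_t^\Omega$. The traces of~$\bar\chi^h$ converge weakly-$*$ in
$L^\infty(\p\Omega\times(0,T_*))$ to some $b\ge0$. With
\[
\mu_t^{\p\Omega}:=(\cos\alpha)b(t)\Hn\llcorner\p\Omega\otimes\delta_{\nu_{\p\Omega}},
\qquad\mu_t:=\mu_t^\Omega+\mu_t^{\p\Omega},
\]
the pair $(\chi,dt\otimes\mu_t)$ is a limit point. Since the initial sequence was
arbitrary, every limit point arises in this way.

\step{Step 3: Compatibility conditions.}
For $\phi\in C^1(\oO;\R^d)$ and $\tilde\chi\in\Mm$, the Gauss--Green formula reads
\[
-\int_\Omega\tilde\chi\nabla\cdot\phi\,dx=\int\phi\cdot s\,d\mu^\Omega_{\tilde\chi}
+\int_{\p\Omega}\tilde\chi\,\phi\cdot\nu_{\p\Omega}\,d\Hn.
\]
We use it for $\bar\chi^h(t)$, pass to the limit against a test function in time,
and compare with the formula for~$\chi(t)$. By separability of~$C^1(\oO;\R^d)$, we
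find for a.e.~$t$ and all~$\phi$
\begin{equation}\label{eq:barycenter}
\int\phi\cdot s\,d\mu_t^\Omega=\int_\Omega\phi\cdot d\nabla\chi(t)
+\int_{\p\Omega}(\chi(t)-b(t))\,\phi\cdot\nu_{\p\Omega}\,d\Hn.
\end{equation}
Taking total variations, we get
\begin{equation}\label{eq:massbound}
|\mu_t^\Omega|\ge|\nabla\chi(t)|+|\chi(t)-b(t)|\,\Hn\llcorner\p\Omega.
\end{equation}
This implies~\eqref{eq:comp}, so item~i) of Definition~\ref{def:sol} holds.

\step{Step 4: Generalized mean curvature.}
By~\eqref{eq:discreteEDI} and Fatou's lemma, $g:=\liminf_hg_h$ is integrable on
$(0,T_*)$. Consider a time with $g(t)<\infty$. Lemma~\ref{lem:step} provides
Gibbs--Thomson pairs $(\bar\chi^h(t),w^h_t)$ with
$\|\nabla w_t^h\|^2_{L^2}=g_h(t)$. Along any subsequence on which $g_h(t)$ is
bounded, the~$w_t^h$ are weakly precompact in $H^1(\Omega)$. So
Proposition~\ref{prop:curv} yields a generalized mean curvature $H_{\chi(t)}$ with
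the required integrability.

Fix a tangential~$B$. Since $H_{\chi(t)}$ depends only on~$\chi(t)$, we have
\[
f_h(t):=\delta\mu_{\bar\chi^h(t)}(B)\to
f(t):=-\int_\Omega H_{\chi(t)}\nu_{\chi(t)}\cdot B\,d|\nabla\chi(t)|
\]
along \emph{every} subsequence on which $g_h(t)$ is bounded. The~$f_h$ are uniformly
bounded, and therefore
\[
\liminf_{h\to0}\,(f_h+\eps g_h)=f+\eps g\quad\text{a.e., for each }\eps>0.
\]
In particular, $f$ is measurable. For $\zeta\in C_c((0,T_*);[0,1])$, Fatou's lemma
gives
\[
\int\zeta f\,dt\le\liminf_{h\to0}\int\zeta(f_h+\eps g_h)\,dt
\le\int\zeta\,\delta\mu_t(B)\,dt+2\eps E_0.
\]
We let $\eps\to0$ and repeat the argument with~$-B$ to find $\delta\mu_t(B)=f(t)$ for
a.e.~$t$. Now let~$B$ run through a countable $C^1$-dense set~$\mathcal D$ of
tangential fields. It follows that, for a.e.~$t$, the identity
in~\eqref{eq:firstvar} holds for all tangential~$B$. This proves item~ii).

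\step{Step 5: Sharp energy dissipation.}
For such~$t$, choose a subsequence with $g_h(t)\to g(t)$ and
$w_t^h\rightharpoonup w$ in $H^1(\Omega)$. Then $\|\nabla w\|_{L^2}^2\le g(t)$. For
$B\in\mathcal S_{\chi(t)}$, Step~4 and~\eqref{eq:limitGT} give
\[
\delta\mu_t(B)=\int_\Omega\chi(t)\nabla\cdot(wB)\,dx
\le\|\nabla w\|_{L^2}\|B\cdot\nabla\chi(t)\|,
\]
because the mean of~$w$ does not contribute. Hence
$|\p E[\mu_t]|^2_{\mathcal V_{\chi(t)}}\le g(t)$. The slope is measurable in~$t$,
since in~\eqref{eq:slope} it suffices to use the fields
$\ell_{\chi(t)}(B')B-\ell_{\chi(t)}(B)B'$ with $B,B'\in\mathcal D$, which are dense
in~$\mathcal S_{\chi(t)}$.

Next, average~\eqref{eq:discreteEDI} in~$t$ against a probability density in
$C_c((T,T_*))$ and let $h\to0$. By lower semicontinuity and Fatou's lemma,
\[
E[\mu_t]+\frac12\int_0^T\|\p_t\chi\|^2+g\,dt'\le E_0
\]
for a.e.~$t$ and all rational $T\in(0,t)$. Letting $T\uparrow t$
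gives~\eqref{eq:EDI}. Finally, $\chi\in H^1(0,T_*;H^{-1}_{(0)})$ is differentiable
almost everywhere, so Lemma~\ref{lem:tangent} shows that
$\p_t\chi(t)\in\mathcal V_{\chi(t)}\subset\mathcal T_{\chi(t)}$ for a.e.~$t$. This
proves item~iii).

\step{Step 6: $BV$ solutions.}
From~\eqref{eq:massbound} we obtain
\[
E[\mu_t]\ge E[\chi(t)]+(1-\cos\alpha)\int_{\p\Omega}|\chi(t)-b(t)|\,d\Hn.
\]
On the other hand, \eqref{eq:energyconv} and $E[\bar\chi^h]\le E[\chi^h]$ imply
$\int_0^{T_*}E[\mu_t]\,dt\le\int_0^{T_*}E[\chi(t)]\,dt$. As $\cos\alpha<1$, it follows
for a.e.~$t$ that $b(t)=\chi(t)$ on~$\p\Omega$ and
$|\mu_t^\Omega|=|\nabla\chi(t)|$. Write
$\mu_t^\Omega=|\nabla\chi(t)|\otimes\lambda_{x,t}$ with probability measures
$\lambda_{x,t}$ on~$\Sph$. By~\eqref{eq:barycenter}, the barycenter of~$\lambda_{x,t}$
is the unit vector $\nu_{\chi(t)}(x)$, so $\lambda_{x,t}$ is the Dirac mass at this
vector. Thus $\mu_t$ is the canonical lift of~$\chi(t)$. \qed

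\subsection{Proofs of the results on velocity and curvature}
\label{subsec:proofsfurther}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
For $\zeta\in H^1(\Omega)$, let $L(\zeta)$ be the derivative of
$t'\mapsto\int_\Omega\chi(t')\zeta\,dx$ at~$t$. The linear functional~$L$ equals
$\p_t\chi(t)$ on $H^1_{(0)}$ and vanishes on constants. By the Hahn--Banach theorem
and reflexivity, it suffices to show that $L(u)=0$ whenever $u\in H^1_{(0)}$
annihilates~$\mathcal V_{\chi(t)}$.

For such~$u$, the functional $B\mapsto\int_\Omega\chi(t)\nabla\cdot(uB)\,dx$ on
$C_c^1(\Omega;\R^d)$ vanishes on the kernel of~$\ell_{\chi(t)}$. It thus equals
$c\,\ell_{\chi(t)}$ for some $c\in\R$. For $v:=u-c$, this says that
$\nabla(\chi(t)v)=\chi(t)\nabla v$ in the sense of distributions. Hence $\chi(t)v$
and $(1-\chi(t))v$ belong to $H^1(\Omega)$, and so do their positive and negative
parts. Let~$\zeta$ be one of these four nonnegative functions. It vanishes on one of
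the two phases at time~$t$. Since $0\le\chi(t')\le1$, the function
$t'\mapsto\int_\Omega\chi(t')\zeta\,dx$ has a maximum or a minimum at~$t$, and so
$L(\zeta)=0$. By linearity, $L(u)=L(v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
The first equality in~\eqref{eq:limitGT} follows from~\eqref{eq:GT}, as
$\chi_j\to\chi$ in~$L^2(\Omega)$. For the other claims we may pass to subsequences.
Write $\sigma_j:=|\nabla\chi_j|=\Hn\llcorner\Sigma_j$ with
$\Sigma_j:=\supp\sigma_j$, and assume that $\sigma_j\to\sigma$ weakly-$*$
in~$\Omega$. Then $|\nabla\chi|\le\sigma$, so $\Sigma:=\supp\sigma\subset\Omega$
contains~$\p^*\chi$.

\step{Step 1: Traces.}
By Lemma~\ref{lem:density}, the measures $\sigma_j$ and~$\sigma$ give mass at most
$Cr^n$ to every ball of radius~$r$. Let~$\sigma'$ be one of them, let~$p$ be
admissible, and let $f\in C^1(\oO)$. Applying~(A) to an extension of~$|f|^p$, we get
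\begin{equation}\label{eq:trace}
\int|f|^p\,d\sigma'\le C\big\||f|^p\big\|_{W^{1,1}(\Omega)}
\le C\|f\|_{L^{2p-2}(\Omega)}^{p-1}\|f\|_{H^1(\Omega)}
\le C\|f\|_{H^1(\Omega)}^p.
\end{equation}
By density, each $f\in H^1(\Omega)$ has a trace in $L^p(\sigma')$
satisfying~\eqref{eq:trace}, which we also denote by~$f$. For $f\in C^1(\Omega)$ it is
the restriction. Thus $w\in L^p(\sigma)$ and
$\sup_j\|w_j\|_{L^4(\sigma_j)}<\infty$. Again by density,
\begin{equation}\label{eq:parts}
\int_\Omega\chi\nabla\cdot(wB)\,dx=-\int_\Omega w\,\nu_\chi\cdot B\,d|\nabla\chi|
\quad\text{for all tangential }B.
\end{equation}

Suppose that compact sets~$\Gamma_j$ eventually lie in every neighborhood of a compact
set $\Gamma\subset\Omega$. Then, for all $\Lambda\in\R$,
\begin{equation}\label{eq:usc}
\limsup_{j\to\infty}\|(\Lambda-w_j)_+\|_{L^n(\Gamma_j;\sigma_j)}
\le\|(\Lambda-w)_+\|_{L^n(\Gamma;\sigma)}.
\end{equation}
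Indeed, this follows from weak-$*$ convergence if $w_j$ and~$w$ are replaced by a fixed
$\phi\in C^1(\oO)$. By~\eqref{eq:trace} with $p=2\ge n$ and Rellich's theorem, the
replacement costs at most $C\|w-\phi\|_{L^2}^{1/2}(1+\|\phi\|_{H^1})^{1/2}$ in the
limit. Now let $\phi\to w$ in~$H^1(\Omega)$.

\step{Step 2: The limit varifold.}
By~(D), we may assume that the~$\Sigma_j$ converge to an integral varifold~$V$ with
$\|V\|=\sigma$. By the first equality in~\eqref{eq:limitGT} and by~\eqref{eq:parts},
its first variation is represented by
\begin{equation}\label{eq:HV}
\mathbf H_V=\frac{d|\nabla\chi|}{d\sigma}\,w\,\nu_\chi\in L^4(\sigma).
\end{equation}
By~(C) with $p=4$, there are $c,r_0>0$ such that $\sigma_j(B_r(y))\ge cr^n$ for
$y\in\Sigma_j$ and $r<\min\{r_0,\dist(y,\p\Omega)\}$. Consequently, all cluster points
in~$\Omega$ of sequences $y^j\in\Sigma_j$ lie in~$\Sigma$. Conversely, every point
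of~$\Sigma$ is the limit of such a sequence. So~$\sigma$ obeys the same kind of lower
bound at all points of~$\Sigma$.

At $\Hn$-a.e.\ $x\in\p^*\chi$, the measure~$\sigma$ has an approximate tangent plane.
This plane is $\nu_\chi(x)^\perp$, because $\sigma\ge|\nabla\chi|$. We call such
points \emph{flat}. At a flat point we use coordinates $y=(y',y_d)\in\R^n\times\R$ in
which $x=0$ and $\nu_\chi(x)=e_d$. The lower density bound forces $y_d=o(|y|)$
on~$\Sigma$. Moreover, $\chi$ is locally constant off~$\Sigma$, and its blow-up at~$0$
is the indicator of $\{y_d>0\}$. For all small~$r$, the cylinder
$Z_r:=\{|y'|\le r,\,|y_d|\le r\}$ therefore lies in~$\Omega$ and satisfies
\begin{equation}\label{eq:flat}
\Sigma\cap Z_r\subset\{|y_d|<r/7\},\qquad
\chi=1\ \text{ on }Z_r\cap\{y_d\ge r/7\}.
\end{equation}
For fixed~$r$ and large~$j$, \eqref{eq:flat} also holds for $\Sigma_j$ and~$\chi_j$.

All these facts remain true if $(\chi_j,w_j,\chi,w)$ is replaced by
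$(1-\chi_j,-w_j,1-\chi,-w)$. We may thus exchange the two phases in what follows.

\step{Step 3: Sliding paraboloids.}
Fix a flat point and a radius~$r$ as in~\eqref{eq:flat}. Suppose that a quadratic
form~$Q$ on~$\R^n$ and a number $\eps>0$ satisfy
\begin{equation}\label{eq:hyp}
y_d\le Q(y')+\eps r^2\ \text{ on }\Sigma\cap Z_r,\qquad(|\nabla^2Q|+7\eps)r\le1.
\end{equation}
For $a\in\R^n$ with $|a|\le\eps r$, put
\[
P_a(y'):=Q(y')+3\eps|y'|^2+a\cdot y',
\]
so that $|\nabla P_a|\le1$ for $|y'|\le r$. The graph of a function~$u$ has mean
curvature $A(\nabla u):\nabla^2u$ with respect to its upward normal, where
\[
A(q):=\frac1{\sqrt{1+|q|^2}}\Big(\mathrm{Id}-\frac{q\otimes q}{1+|q|^2}\Big),
\qquad\tfrac13\mathrm{Id}\le A(q)\le\mathrm{Id}\ \text{ for }|q|\le1.
\]
Let~$\Lambda$ be an upper bound for $A(\nabla P_a):\nabla^2P_a$ over $|y'|\le r$ and
$|a|\le\eps r$. Let~$\Gamma$ be the compact set of points at which, for some
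such~$a$, the function $y_d-P_a(y')$ attains its maximum over $\Sigma\cap Z_r$. We
claim that $\Gamma$ lies in the interior of~$Z_r$ and that
\begin{equation}\label{eq:ABP}
\eps r\le3\,\|(\Lambda-w)_+\|_{L^n(\Gamma;\sigma)}.
\end{equation}

The function $y_d-P_a(y')$ vanishes at $0\in\Sigma$ and is at most $-\eps r^2$ on
$\Sigma\cap Z_r\cap\{|y'|=r\}$. Together with~\eqref{eq:flat}, this proves the first
claim. Define~$\Gamma_j$ like~$\Gamma$, with~$\Sigma_j$ in place of~$\Sigma$. Being
interior, each maximum point on $\Sigma\cap Z_r$ is a limit of points of
$\Sigma_j\cap Z_r$. It follows that cluster points of sequences $y^j\in\Gamma_j$
belong to~$\Gamma$. So the~$\Gamma_j$ eventually lie in every neighborhood
of~$\Gamma$, and in particular in the interior of~$Z_r$.

Let~$j$ be large and let $y\in\Gamma_j$ correspond to~$a$. Near~$y$, the
hypersurface~$\Sigma_j$ is the graph of a $C^2$ function~$u$, and at~$y'$ we have
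\[
\nabla u=\nabla P_a,\qquad N:=\nabla^2P_0-\nabla^2u\ge0.
\]
The vertical segment from~$y$ to the top of~$Z_r$ does not meet~$\Sigma_j$ again, and
$\chi_j=1$ at its upper end. Hence $\nu_{\chi_j}(y)$ points upward, and so
$A(\nabla u):\nabla^2u=w_j(y)$ at~$y'$. Therefore
\[
\operatorname{tr}N\le3A(\nabla u):N\le3(\Lambda-w_j(y)).
\]
The map $y\mapsto\nabla u(y')-\nabla P_0(y')$ is well defined and $C^1$ on a
neighborhood of~$\Gamma_j$ in~$\Sigma_j$, and it sends~$\Gamma_j$ onto
$\{|a|\le\eps r\}$. Its Jacobian on~$\Gamma_j$ is at most
$\det N\le(\operatorname{tr}N)^n$. By the area formula,
\[
(\eps r)^n\le\omega_n(\eps r)^n\le3^n\int_{\Gamma_j}(\Lambda-w_j)_+^n\,d\sigma_j.
\]
Now \eqref{eq:ABP} follows from~\eqref{eq:usc}.

\step{Step 4: Second order expansion.}
Split $\Omega\setminus\Sigma$ into the open sets $U^0$ and~$U^1$ on which $\chi=0$ and
$\chi=1$, respectively. Let~$G_R^i$ be the set of points of~$\Sigma$ lying on the
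boundary of an open ball of radius~$R$ contained in~$U^i$. These sets are closed
in~$\Omega$ and grow as~$R$ decreases, so $G^i:=\bigcup_{R>0}G_R^i$ is a Borel set.

At a flat point, apply Step~3 with $Q=0$, $\eps=1/(7r)$ and $\Lambda=2/r$. This gives
\[
\frac17\le\frac6r\,\sigma(\Gamma)^{1/n}+3\|w\|_{L^n(Z_r;\sigma)},
\]
and the last term tends to zero as $r\to0$. The part of~$Z_r$ strictly above a touching
paraboloid misses~$\Sigma$, and so it lies in~$U^1$ by~\eqref{eq:flat}. Hence
$\Gamma\subset G^1$, and $\sigma(G^1\cap Z_r)\ge cr^n$ for small~$r$. On the other
hand, the differentiation theorem for measures gives $\sigma(G^1\cap B_r(x))=o(r^n)$
for $\sigma$-a.e.\ $x\notin G^1$. So almost every point of~$\p^*\chi$ lies in~$G^1$
and, exchanging the phases, also in~$G^0$.

At a point of $G_R^0\cap G_R^1$, the two balls are disjoint, so the point is the
midpoint of their centers. We can thus cover $G_R^0\cap G_R^1$ by countably many
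subsets~$G$, on each of which, in suitable coordinates, these centers lie
within~$R/4$ of~$\pm Re_d$. Over the disc $\{|y'|<R/2\}$, the lower hemispheres of the
upper balls are graphs with uniformly bounded first and second derivatives. Their
infimum~$f^+$ is therefore Lipschitz and semiconcave. In the same way, the lower balls
define a Lipschitz and semiconvex function~$f^-$. Since the balls miss~$\Sigma$,
\[
f^-(y')\le y_d\le f^+(y')\quad\text{on }\Sigma\cap B_{R/2}(0),
\]
with equality on~$G$. By~(E), almost every point of $\{f^+=f^-\}$ is a density point
of this set at which both functions have second order Taylor expansions. At such a
point, the two expansions agree. As~$f^+$ is Lipschitz, we conclude that for
$\Hn$-a.e.\ $x\in G$ there is a smooth hypersurface through~$x$ from which points
$y\in\Sigma$ have distance $o(|y-x|^2)$.

If such an~$x$ is a flat point, the blow-ups of $\p^*\chi\subset\Sigma$ at~$x$
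accumulate at every point of $\nu_\chi(x)^\perp$. So the hypersurface is tangent to
this plane. In the coordinates of Step~2, there is then a quadratic form~$Q_x$ with
\begin{equation}\label{eq:taylor}
y_d=Q_x(y')+o(|y|^2)\quad\text{for }y\in\Sigma,\ y\to0.
\end{equation}
For the same reason, $Q_x$ is already determined by the validity of~\eqref{eq:taylor}
on~$\p^*\chi$. Hence the function
\[
H_\chi(x):=\Delta Q_x,
\]
defined for $\Hn$-a.e.\ $x\in\p^*\chi$, depends on~$\chi$ alone.

\step{Step 5: The potential equals $H_\chi$.}
Let $\Pi(y)$ be the orthogonal projection onto the approximate tangent plane of~$V$
at~$y$. Fix a flat point $x=0$ at which~\eqref{eq:taylor} holds and which is an
$L^2(\sigma)$-Lebesgue point of $w$, $\Pi$ and~$\mathbf H_V$. Almost every point
of~$\p^*\chi$ is of this kind.

Let $\eps>0$. For small~$r$, Step~3 applies with $Q=Q_x$ and
$\Lambda=H_\chi(0)+13\eps$, because $A(\nabla P_a):\nabla^2P_a$ tends to
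$\Delta Q_x+6n\eps$ uniformly as $r\to0$. If we had $w(0)\ge\Lambda$,
then~\eqref{eq:ABP} would give
\[
\eps r\le3\|w-w(0)\|_{L^n(Z_r;\sigma)}=o(r),
\]
which is impossible. Letting $\eps\to0$, we get $w(0)\le H_\chi(0)$. Exchanging the
phases reverses the sign of both sides, so $w(0)=H_\chi(0)$. In view of Step~1, this
proves the integrability of~$H_\chi$ and the second equality in~\eqref{eq:limitGT}.

\step{Step 6: The curvature of $V$ equals $H_\chi\nu_\chi$.}
At the same point, put
\[
u(y):=y_d-Q_x(y'),\qquad F:=\Pi:\nabla^2u+\mathbf H_V\cdot\nabla u.
\]
Then~$0$ is a Lebesgue point of~$F$, and $F(0)=\mathbf H_V(0)\cdot e_d-H_\chi(0)$.
Testing the first variation of~$V$ with $\phi\nabla u$, where
$\phi\in C_c^1(\Omega)$, gives
\[
\int\nabla\phi\cdot\Pi\nabla u\,d\sigma=-\int\phi F\,d\sigma.
\]
Let $\eta\in C_c^1(B_r(0);[0,1])$ equal one on $B_{r/2}(0)$, with
$|\nabla\eta|\le4/r$. By~\eqref{eq:taylor}, we have $u=o(r^2)$ on
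$\Sigma\cap B_r(0)$. The choice $\phi=\eta^2u$ and Young's inequality yield
\[
\int\eta^2|\Pi\nabla u|^2\,d\sigma
\le\int4u^2|\nabla\eta|^2+2\eta^2|uF|\,d\sigma=o(r^{n+2}).
\]
The choice $\phi=\eta^2$ then yields
\[
\Big|\int\eta^2F\,d\sigma\Big|
\le2\|\nabla\eta\|_{L^2(\sigma)}\|\eta\,\Pi\nabla u\|_{L^2(\sigma)}=o(r^n).
\]
Since $\int\eta^2\,d\sigma\ge cr^n$, it follows that $F(0)=0$. By~\eqref{eq:HV},
$\mathbf H_V$ is parallel to~$\nu_\chi$, and so $\mathbf H_V=H_\chi\nu_\chi$ almost
everywhere on~$\p^*\chi$. Thus $H_\chi$ is the generalized mean curvature of the
interface.
\end{proof}

\end{document}
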